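# When Do Categorization Errors Cancel? Consensus and Disagreement in Clustered Analogy-Based Expectation Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Players sort games into $K$ categories chosen to predict their opponents as well as possible, as in Jehiel and Weber (2025). We show that the strategic multiplier governs whether their errors survive aggregation. Where its norm is below one, players who see the same data must adopt different categories once $K$ is large, and their errors cancel to first order. The threshold is sharp. In symmetric games with one-dimensional actions, strategic complements always admit a common categorization, and learning selects one when replies are strictly increasing contractions. Under strategic substitutes, almost no two players share a category boundary, for any $K\ge2$. With smooth primitives, individual errors are then of order $K^{-1}$, while aggregate play is at a distance of order $K^{-3/2}$ from Nash equilibrium.

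**Keywords:** Analogy-based expectation equilibrium, K-means clustering, aggregation, belief heterogeneity.

**JEL Classification Numbers:** C72, D83, D84, D90

## 1 Introduction

A classic defense of rational expectations, due to Muth (1961), concedes that individuals make forecasting errors and holds that these errors wash out in the aggregate. The classic objection is that boundedly rational agents make the same errors. If they see the same data and simplify them by the same method, there seems to be no reason for their mistakes to offset one another.

The clustered analogy-based expectation equilibrium of Jehiel and Weber (2025), henceforth JW, is a natural setting for this question. Each subject can remember only $K$ representative behaviors. She groups games so as to minimize her error in predicting her opponent, and she best-responds to the resulting forecast. Subjects in the same role have the same data, objective and memory, and none of them need have correct beliefs.

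JW observe that such subjects sometimes have to use different categories. Their applications suggest that strategic complements make categories self-attractive and that strategic substitutes make them self-repelling. For a family of games with linear best replies, they construct locally clustered equilibria under complements and rule out a common interval partition under substitutes. They leave open the globally clustered equilibria of the first case and the heterogeneous equilibria of the second. Their learning models identify steady states but are not shown to converge.

Our main result concerns arbitrary differentiable best replies, in symmetric or asymmetric games, with behaviors of any dimension $n$. A subject with $K$ categories must make errors of order at least $K^{-1/n}$. We prove that if the multiplier of Nash equilibrium has norm below one, the population's average error is of smaller order. A common error would distort the data away from the prototypes of those who make it, and a subject could then predict better by displacing her prototypes. Equilibrium therefore spreads categories across the population until the common error disappears. The conclusion can fail for every multiplier of one or more.

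We then treat symmetric games with one-dimensional actions, for every $K$. Under complements, a common, globally optimal categorization always exists. Under substitutes, an equilibrium exists, and every equilibrium has a continuum of categorizations with interlacing boundaries. For large $K$ we find the exact order of the aggregate error and the limiting distribution of beliefs. That distribution is uniform, is centered on the Nash action, and does not depend on the strength of the substitutes.

In the linear model of JW, the equilibrium under substitutes is unique and is reached by gradual learning. We also solve a two-category example in closed form. Finally, we show that self-repulsion in their model depends on symmetry: when the two roles may use different categories, a pure equilibrium always exists.

Section 2 presents the framework and the main theorem. Section 3 contains the applications, and Section 4 concludes. Longer proofs are in the Appendix.

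### 1.1 Related Literature

The solution concept is that of JW, who build on Jehiel (2005). Spiegler and Waizmann (2026) extend it to noisy training samples. In quadratic games with two feasible partitions, they find multiple symmetric equilibria under complements and a unique one under substitutes, where asymmetric equilibria can also arise. Related contrasts appear in Branch and Evans (2006, 2007) for a finite menu of misspecified regressions, and in Hellwig and Veldkamp (2009) for information choice. Identical consumers choose different partitions in Gul et al. (2017). Here all $K$-cell partitions are feasible, best replies are nonlinear, and the question is how accurate the resulting crowd is.

Haltiwanger and Waldman (1985) show that substitutes mitigate individual errors while complements amplify them, and Fehr and Tyran (2008) give experimental evidence. The theoretical mechanism there relies on sophisticated agents who offset naive ones. Our model has no sophisticated agents, and the strategic environment changes the order of magnitude of the aggregate error.

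Our equilibria are also performatively stable predictors in the sense of Perdomo et al. (2020), or mixtures of predictors as in Farina and Perdomo (2026). The usual contraction arguments do not apply because the set of $K$-valued forecasts is not convex.

Several tools are borrowed. Randomly displacing a quantizer is known as dithering (Roberts, 1962). The cube-root spacing rule is due to Panter and Dite (1951), and bounds like Lemma 1 appear in Graf et al. (2012). Our potentials follow Monderer and Shapley (1996) and Dubey et al. (2006). The learning proofs use Toland's (1978) duality and the method of Frank and Wolfe (1956). The interlacing proof combines the Monge inequality for scalar quantization (Wu, 1991) with the non-crossing argument of Aubry and Le Daeron (1983).

## 2 Theoretical setup

### 2.1 Strategic environment

A two-player game $\omega$ is drawn from a Borel subset $\Omega$ of a Euclidean space according to a probability $p$. With *two roles*, there is a unit mass of subjects for each player $i=1,2$. With *one role*, games are symmetric and opponents come from a single population, which amounts to studying symmetric equilibria. We write $j$ for the role of $i$'s opponent.

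A behavior is a point of a compact convex set $X\subset\mathbb R^n$ with nonempty interior. It may be a mean action, or a vector of action frequencies in a finite game with perturbed payoffs. A subject in role $i$ who expects $y$ in game $\omega$ replies with $R_i(\omega,y)\in X$. Replies are Borel in $\omega$ and continuous in $y$.

For a profile of expectations $y=(y_i)_i$, let $F_i(\omega,y)=R_j(\omega,y_j)$ be the behavior that role $i$ then faces. A Nash equilibrium of game $\omega$ is a fixed point $x^*(\omega)$ of $F(\omega,\cdot)$.

### 2.2 Clustered analogy-based expectation equilibrium

Prediction errors are measured by a Bregman divergence
$$d(y,z)=h(y)-h(z)-\nabla h(z)\cdot(y-z),$$
where $h$ has a continuous positive definite Hessian $H$ on a convex neighborhood of $X$. This covers the squared Euclidean distance. It also covers the Kullback–Leibler divergence when $X$ lies in the interior of the simplex, as it can with logit replies and bounded payoffs.

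A *forecast* is a Borel map $b:\Omega\to X$ with at most $K$ values. Its values are its *prototypes*, which together form its *codebook*. Its level sets are its analogy classes. Given data $x:\Omega\to X$, a forecast is *optimal* if it attains
$$D_K(x)=\min_b\int d(x,b)\,dp .$$
The minimum exists because the problem reduces to choosing a codebook in $X^K$.

We view forecasts as elements of $L^2(p)$, with norm $\|\cdot\|$, and use a jointly measurable version of $(b,\omega)\mapsto b(\omega)$. Let $\lambda_i$ be the distribution of forecasts in role $i$, and let $\mathbb E$ denote averages over subjects. The data and the average belief of role $i$ are
$$x_i(\omega)=\mathbb E_{\lambda_j}R_j(\omega,b(\omega)),\qquad \bar b_i(\omega)=\mathbb E_{\lambda_i}b(\omega).$$

**Definition 1.** *The profile $\lambda$ is an equilibrium if, for each role $i$, $\lambda_i$-almost every forecast is optimal for $x_i$. It is pure if each $\lambda_i$ is a point mass.*

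An optimal forecast equals the mean of the data on each of its classes (Banerjee et al., 2005). Definition 1 is therefore JW's globally clustered distributional analogy-based expectation equilibrium (ABEE), and a pure equilibrium is their globally clustered ABEE.

### 2.3 The multiplier and the aggregation of errors

Fix a Borel selection $x^*$ of Nash equilibria. Let $M(\omega)$ be the derivative of $F(\omega,\cdot)$ at $x^*(\omega)$. The *multiplier* $(I-M)^{-1}$ converts a small shift in replies into the resulting shift in Nash equilibrium.

**Definition 2.** *A Borel set of games $\Omega_0$ is damped if there are bounded Borel weights $w_i:X\to[0,\infty)$, with $w_i(x_i^*(\omega))>0$ exactly when $\omega\in\Omega_0$, such that for every $\omega\in\Omega_0$ the derivative $M(\omega)$ exists and*
$$|(I-M(\omega))v|_\omega>|v|_\omega\quad\text{for all }v\ne0,\qquad\text{where }\ |v|_\omega^2=\sum_i w_i(x_i^*)\,v_i^{\top}H(x_i^*)v_i .$$

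In words, the multiplier has norm below one when distances are measured by the prediction loss, for some weighting of the roles. The weights may depend on the game only through the Nash behavior being predicted. Here are three examples.

- With one role and $n=1$, the set $\Omega$ is damped if replies have negative slope at Nash equilibrium.
- With two roles and $n=1$, suppose that each $x_i^*$ is one-to-one. The games in which the slopes $m_1,m_2$ of the two replies have opposite signs, as in monitoring games, form a damped set. The weights $w_iH(x_i^*)=|m_i|/(|m_1|+|m_2|)$ make $M$ skew-adjoint, so that $|(I-M)v|_\omega^2=|v|_\omega^2+|Mv|_\omega^2$.
- In zero-sum games with a common logit parameter and the Kullback–Leibler divergence, $M$ is skew-adjoint for $w_1=w_2=1$. Thus $\Omega$ is damped if $M$ is nonsingular, as it is in matching pennies.

**Theorem 1.** *Suppose that each $x_i^*$ has a Lebesgue density under $p$, and let $\Omega_0$ be a damped set with $p(\Omega_0)>0$. Along any sequence $K\to\infty$, let $\lambda^K$ be equilibria with $K$ categories whose data $x^K$ converge to $x^*$ in probability.*

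*(i) Errors cancel. In probability on $\Omega_0$,*
$$K^{1/n}(\bar b^K-x^*)\to0\qquad\text{and}\qquad K^{1/n}(x^K-x^*)\to0 .$$

*(ii) No individual is that accurate. For every $\eta>0$ there is $c>0$ such that $p(|b-x_i^*|\le cK^{-1/n})\le\eta$ for every $K$ and every forecast $b$. In particular, for large $K$ no $\lambda_i^K$ is a point mass.*

The convergence of $x^K$ is automatic when every game has a unique Nash equilibrium. No condition on the multiplier is needed outside $\Omega_0$.

To see why the theorem holds, take one role and the squared distance, and let $u=\bar b-x^*$ be the common error. To first order $x-x^*=Mu$, so
$$\mathbb E|x-b|^2-\mathbb E|x^*-b|^2=|x-\bar b|^2-|x^*-\bar b|^2\approx|(I-M)u|^2-|u|^2 .$$
In a damped game, a common error makes the forecasts in use fit the actual data worse than they fit the Nash data. Now let a subject translate her prototypes by a random vector that is small, but large relative to $x-x^*$. On average, her new codebook fits the actual data as well as the old one fitted the Nash data. The deviation is profitable unless $u$ is negligible.

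The threshold of one is sharp in every dimension. Take the beauty contest $R(\omega,y)=(1-r)x^*(\omega)+ry$ with $0\le r<1$, whose multiplier is $1/(1-r)$. Let $b$ be optimal for $x^*$ under the squared distance, and let $x=(1-r)x^*+rb$. For any forecast $b'$,
$$\|x-b'\|\ge\|x^*-b'\|-\|x^*-x\|\ge(1-r)\|x^*-b\|=\|x-b\| .$$
So $b$ is a pure equilibrium for every $K$, and nothing cancels.

The proof of Theorem 1 only needs forecasts to be optimal up to a uniform loss of $o(K^{-2/n})$. Such approximate equilibria always exist: approximate $\omega\mapsto F(\omega,\cdot)$ by a map with finitely many values, and apply the Fan–Glicksberg fixed point theorem to the resulting finite environment. Exact equilibria are constructed in Section 3.

### 2.4 Learning

With one role, consider the following process. At date $t$, a share $\alpha_t$ of the population is replaced. The newcomers cluster the current data $x_t$, break ties in a common way, and keep the resulting optimal forecast $b_t$ for life:
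$$\lambda_{t+1}=(1-\alpha_t)\lambda_t+\alpha_t\delta_{b_t}.\tag{1}$$
The initial distribution is arbitrary. The case $\alpha_t=1$ is JW's first learning model without perturbations.

## 3 Applications

Except in Proposition 2, there is now one role, $X$ is an interval, $d$ is the squared distance and $K\ge2$. We assume that $\Omega$ is connected, $p$ has full support, $R$ is jointly continuous, and no action is a Nash equilibrium of every game. We write $R(b)$ for $\omega\mapsto R(\omega,b(\omega))$, and $m(\omega)$ for the slope of the reply at Nash equilibrium.

### 3.1 Strategic Complements

**Theorem 2.** *Suppose that $R(\omega,\cdot)$ is nondecreasing for every $\omega$.*

*(i) For every $K$ there is a pure equilibrium.*

*Suppose moreover that each $R(\omega,\cdot)$ is strictly increasing, with a common Lipschitz constant $\ell<1$.*

*(ii) For any constant $\alpha_t=\alpha\in(0,1]$, every learning path converges to a pure equilibrium $b$, in the sense that $b_t\to b$ and $x_t\to R(b)$ in $L^2$.*

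*(iii) If $\Omega$ is compact and $p$ is atomless, there is a continuum of pure equilibria.*

When a population changes its forecast, complements move the data toward the new forecast. This produces a potential whose maximizers are equilibria. It also opens gaps in the data between adjacent categories, so that boundaries can be moved slightly without upsetting the equilibrium.

Consensus limits accuracy. Suppose that $x^*$ has a density and that slopes are bounded away from zero on a set of games of positive probability. The bound in Theorem 1(ii), which uses only the density, then gives $\|x-x^*\|\ge c/K$ in every pure equilibrium.

### 3.2 Strategic Substitutes

The *thresholds* $\tau_1<\dots<\tau_{K-1}$ of a forecast are the midpoints between its consecutive prototypes. An optimal forecast classifies $\omega$ by comparing $x(\omega)$ with its thresholds.

**Theorem 3.** *Suppose that $R(\omega,\cdot)$ is strictly decreasing for every $\omega$, and fix any $K\ge2$.*

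*(i) An equilibrium exists. In every equilibrium, aggregate behavior has a continuous version.*

*(ii) In every equilibrium, each real number is a threshold for a zero mass of subjects. The thresholds of two independently drawn subjects almost surely interlace: after possibly exchanging the two,*
$$\tau_1<\tau_1'<\tau_2<\tau_2'<\dots<\tau_{K-1}<\tau_{K-1}' .$$

*(iii) If each $R(\omega,\cdot)$ is affine, the equilibrium $\lambda$ is unique. If also $\alpha_t\to0$ and $\sum_t\alpha_t=\infty$, then along every learning path $x_t$ converges in $L^2$ to the equilibrium behavior.*

So no finite or countable list of partitions can support an equilibrium. If a positive mass of subjects shared a threshold, their reaction to crossing it would push behavior back toward it. Games would pile up exactly at the threshold, where an optimal clustering never has mass.

The next result measures how well this diverse population performs. We call the environment *smooth* if two conditions hold.

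- The Nash action has a density $f$ that is positive and Lipschitz on a compact interval $J$, and zero elsewhere.
- Each $R(\omega,\cdot)$ is twice continuously differentiable, with $-L\le m(\omega)<0$ and $|R_{yy}(\omega,\cdot)|\le L|m(\omega)|$ for some constant $L$.

Put
$$g=\frac{f^{1/3}}{\int_Jf^{1/3}},\qquad Z=\frac1{12}\Big(\int_Jf^{1/3}\Big)^3 .$$

**Theorem 4.** *Consider a smooth environment with strictly decreasing replies. There are constants $c,C>0$ such that the following statements hold for all large $K$, uniformly over equilibria.*

*(i) Individual and aggregate errors satisfy*
$$\big|\mathbb E\|b-x^*\|^2-ZK^{-2}\big|\le CK^{-3},\qquad\|x-x^*\|\le CK^{-3/2}.$$
*The same bounds hold at all sufficiently late dates of every learning path with constant $\alpha\in(0,1/K]$.*

*(ii) If $m$ is bounded away from zero on the games whose Nash action is near one endpoint of $J$, then $\|x-x^*\|\ge cK^{-3/2}$.*

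*(iii) For each $s\in(0,1)$, the share of subjects with*
$$K\,g(x^*(\omega))\,\big(b(\omega)-x^*(\omega)\big)<s-\tfrac12$$
*converges to $s$ in $p$-probability as $K\to\infty$.*

Part (iii) describes the cross-section of beliefs within a single game. Beliefs are asymptotically uniform on an interval centered at the Nash action, of length $1/(Kg(x^*))$. Disagreement is therefore greatest where the Nash action is rare. The slope $m$ does not appear in the limit, so arbitrarily weak substitutes eventually produce the full dispersion.

Theorems 1 and 2 also settle the existence of a common categorization when slopes may have either sign, apart from the borderline case $\min m=0$.

**Corollary 1.** *Let $\Omega$ be compact, let $R_y$ be continuous with $|R_y|<1$, and let $x^*$ be one-to-one with a density. If $m>0$ in every game, a pure equilibrium exists for all large $K$. If $m<0$ in some game, none exists for large $K$.*

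### 3.3 Linear best replies

JW study $R(\mu,y)=A+\mu B+\mu Cy$ with $0<C<1$. Assume $B\ne-AC$, and let $X$ be a large interval that $R$ maps into itself.

For $\mu\in(0,1]$, Theorem 2 gives a globally clustered ABEE and convergence of learning. For $\mu\in[-1,0)$, Theorem 3 gives a unique symmetric globally clustered distributional ABEE, with a continuum of partitions. If the density of $\mu$ is Lipschitz and bounded away from zero, the distance to Nash play is of exact order $K^{-3/2}$ in the second case. It is of order at least $K^{-1}$ in the pure equilibria of the first.

With two categories, the equilibrium of the beauty contest with a differentiation motive can be written down.

**Proposition 1.** *Let $R(\theta,y)=(1+\rho)\theta-\rho y$, with $0<\rho<1$, $\theta$ uniform on $[-1,1]$ and $K=2$. Define $T\in(0,1)$ and $\kappa$ by*
$$\rho=\frac{T+(\arcsin T)/\sqrt{1-T^2}}{1-T}-\operatorname{artanh}T,\qquad\kappa=\tfrac12(1+\rho)(1-T)\sqrt{1-T^2}.$$
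*In the unique equilibrium, each subject splits $[-1,1]$ at a cutoff $t\in[-T,T]$, and cutoffs have density*
$$\pi(t)=\frac1{2\rho}\left[\frac{(1+\rho)\sqrt{1-t^2}}{\kappa}-\frac1{1-t^2}\right].$$
*Aggregate behavior is $x(\theta)=\kappa\theta/\sqrt{1-\theta^2}$ on $[-T,T]$, extended continuously with slope $1+\rho$.*

On $[-T,T]$ the data follow a rescaled quantile function of Student's distribution with two degrees of freedom (see Jones, 2002), which makes all cutoffs equally good. Cancellation is already substantial. For $\rho=1/2$ we get $T\approx0.276$ and $\|x-x^*\|\approx0.07$, against $0.14$ if everyone were made to split at zero.

The picture changes when the two roles are distinct.

**Proposition 2.** *With two roles and replies $R_i(\omega,y)=a_i(\omega)+m(\omega)y$, a pure equilibrium exists for every $K$, whatever the sign of $m$.*

**Proof.** Maximize
$$\int\big(2a_2b_1+2a_1b_2+2mb_1b_2-b_1^2-b_2^2\big)\,dp$$
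over pairs of forecasts. For fixed codebooks we can maximize game by game, and the resulting value is continuous on $X^{2K}$. So a maximizer exists. As a function of $b_i$, the objective is $-\|R_j(b_j)-b_i\|^2$ plus a constant. Each $b_i$ is therefore optimal for its data. **Q.E.D.**

Thus JW's substitutes model does have a pure globally clustered ABEE. By Theorem 3, the two roles use different forecasts in it. This agrees with Theorem 1. With two roles, errors in opposite directions reinforce each other, and the multiplier has norm $1/(1-|m|)>1$.

## 4 Conclusion

Subjects with identical data and identical cognitive limits can be led by their interaction to make offsetting errors. When the multiplier is below one, the diversity that Muth assumed follows from each subject's effort to predict well. Under strategic complements, the same effort leads to a shared categorization whose errors appear in aggregate behavior.

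Our results concern global clustering and continuous replies. The multiplier condition has a sharp threshold, but we do not claim that it is necessary in each multidimensional environment. With nonlinear substitutes, we have shown that learning attains the equilibrium bounds on errors, but not that it converges to an equilibrium.

## Appendix

The letters $c,C$ denote positive constants that do not depend on $K$ and may change from line to line. We write $e=x-x^*$ and $u=\bar b-x^*$, and $d(y,q)=\min_{a\in q}d(y,a)$ for a codebook $q$. We use three elementary facts.

- (F1) An optimal forecast assigns almost every game to a nearest prototype, and each prototype is the mean of the data on its class.
- (F2) Hence moving the whole class of prototype $a$ to prototype $a'$ raises the loss by the probability of the class times $d(a,a')$.
- (F3) If $D_K(x)>0$, then $D_{K-1}(x)>D_K(x)$, since adding a missing point of the support of the data improves a codebook. Optimal forecasts then have $K$ classes of positive probability.

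**Lemma 1.** *For all data $x$ and all $N\ge4$, we have $D_N(x)\le CN^{-2/n}$ and $D_{N-1}(x)-D_N(x)\le CN^{-1-2/n}$.*

**Proof.** A grid gives the first bound. For the second, we may assume that an optimal forecast has $N$ classes. At least $N/2$ of them have probability at most $2/N$, and two of these have prototypes within $CN^{-1/n}$ of each other. Merge them and use (F2). **Q.E.D.**

**Lemma 2.** *Let $z:\Omega\to X$ have a density $f$, let $x^K\to z$ in probability, and put $\varepsilon=K^{-1/n}$. Let $b^K$ be forecasts with $\int d(x^K,b^K)\,dp\le D_K(x^K)+o(\varepsilon^2)$. If $w\ge0$ is bounded and Borel, and $p(\Omega_K)\to1$, then*
$$\limsup_K\ \varepsilon^{-2}\int_{\Omega_K}w(z)\,\big[d(x^K,b^K)-d(z,b^K)\big]\,dp\le0 .$$

**Proof.** Drop the superscript $K$ and assume $w\le1$. Let $X^+$ be a compact convex neighborhood of $X$ on which $H$ is continuous and positive definite. On $X^+$, the divergence $d$ is comparable to the squared distance. Prototypes in $X^+$ do no better than prototypes in $X$, since they can be replaced by class means.

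Fix $\eta\in(0,1)$. By Lemma 1, for large $K$ every codebook $q'\subset X^+$ with at most $(1+2\eta)K$ points satisfies
$$\int d(x,q')\,dp\ge\int d(x,b)\,dp-C\eta\varepsilon^2,\tag{2}$$
where $C$ does not depend on $\eta$.

*Step 1: truncation.* Take a grid $\Gamma\subset X^+$ with at most $\eta K$ points and mesh of order $(\eta K)^{-1/n}$. Let $q$ be the union of $\Gamma$ and the codebook of $b$, and put $\psi(y)=\varepsilon^{-2}d(y,q)$. There is a constant $A$, depending on $\eta$ but not on $K$, with two properties. For every $y\in X^+$, we have $\psi(y)\le\varepsilon^{-2}d(y,\Gamma)\le A$, and any point of $q$ attaining $d(y,q)$ lies within $A\varepsilon$ of $y$.

We have $\varepsilon^{-2}d(z,b)\ge\psi(z)$. The function $\varepsilon^{-2}d(x,b)-\psi(x)$ is nonnegative, and by (2) its integral is at most $C\eta$. The expression in the lemma is therefore at most
$$\int w(z)[\psi(x)-\psi(z)]\,dp+C\eta+A\,p(\Omega\setminus\Omega_K).$$
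Since $\eta$ is arbitrary, it suffices to show that
$$\limsup_K\int w(z)[\psi(x)-\psi(z)]\,dp\le C\eta,\tag{3}$$
with $C$ independent of $\eta$ and $w$. By the formula $w=\int_0^1\mathbf 1_{\{w>t\}}dt$ and Fatou's lemma, we may take $w=\mathbf 1_S$. Since $0\le\psi\le A$, approximation under the law of $z$ lets us take $S$ to be a finite union of cubes.

*Step 2: translating the prototypes in $S$.* Let $\rho>0$ be so small that $X^+$ contains the $2\rho$-neighborhood of $X$. Let $K$ be so large that $A\varepsilon<\rho$. For $|v|\le\rho$ put
$$q^v=\Gamma\cup(q\setminus S)\cup\big(((q\cap S)+v)\cap X^+\big).$$
This codebook has at most $(1+2\eta)K$ points.

Consider $y\in X$ at distance more than $2\rho$ from $\partial S$. If $y\notin S$, its nearest point in $q$ is outside $S$, so $\varepsilon^{-2}d(y,q^v)\le\psi(y)$. If $y\in S$, the point $a\in q$ nearest to $y-v$ is in $S$, and $a+v\in q^v$. Taylor's formula and the uniform continuity of $H$ give $d(y,a+v)\le(1+\gamma(\rho))\,d(y-v,a)$, where $\gamma(\rho)\to0$ as $\rho\to0$. Thus $\varepsilon^{-2}d(y,q^v)\le\psi(y-v)+A\gamma(\rho)$.

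For the remaining points $y\in X$ we have $\varepsilon^{-2}d(y,q^v)\le A$. Applying (2) to $q^v$ yields
$$\int_{\{x\in S\}}\psi(x)\,dp\le\int_{\{x\in S\}}\psi(x-v)\,dp+C\eta+A\gamma(\rho)+A\,p\big(\operatorname{dist}(x,\partial S)\le2\rho\big).$$

*Step 3: averaging.* Average over $v$ uniform on the ball of radius $\rho$. The average $\tilde\psi(y)$ of $\psi(y-v)$ is Lipschitz on $X$ with constant $CA/\rho$, uniformly in $K$. Since $x\to z$ in probability and $p(z\in\partial S)=0$,
$$\int_{\{z\in S\}}\psi(x)\,dp\le\int_S\tilde\psi f+C\eta+A\gamma(\rho)+A\,p\big(\operatorname{dist}(z,\partial S)\le2\rho\big)+o(1).$$
A change of variables gives
$$\int_S\tilde\psi f\le\int_S\psi f+A\sup_{|v|\le\rho}\big\|(f\mathbf 1_S)(\cdot+v)-f\mathbf 1_S\big\|_{L^1(\mathbb R^n)} .$$
Let $K\to\infty$ and then $\rho\to0$. Translation is continuous in $L^1$, so (3) follows. **Q.E.D.**

**Proof of Theorem 1.**

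(i) Put $\varepsilon=K^{-1/n}$ and $s^2=\sum_i\mathbb E_{\lambda_i}|b-x_i|^2$. Lemma 1 gives $\int s^2dp\le C\varepsilon^2$, so $s=O_p(\varepsilon)$. Also $|u-e|\le s$.

We first justify the remark after the theorem. Since $s\to0$ in probability and $F(\omega,\cdot)$ is uniformly continuous, $x-F(\omega,x)\to0$ in probability. If fixed points are unique, passing to almost surely convergent subsequences shows that $x\to x^*$ in probability.

Now work on $\Omega_0$. For each $\delta>0$ there is a finite $C_\delta(\omega)$ such that, for all $y$,
$$|F(\omega,y)-x^*-M(y-x^*)|\le\delta|y-x^*|+C_\delta(\omega)|y-x^*|^2 .$$
Average over profiles of forecasts. The root mean square of $b-x^*$ is at most $s+|e|$, which tends to zero in probability. Hence $e-Mu=o_p(1)(s+|e|)$, and so
$$(I-M)e=M(u-e)+o_p(1)(s+|e|).$$
As $I-M$ is invertible, $e$ and $u$ are $O_p(\varepsilon)$, and $e=Mu+o_p(\varepsilon)$.

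The definition of $d$ gives the identity
$$d(x_i,b)-d(x_i^*,b)=d(x_i,x_i^*)-\big(\nabla h(b)-\nabla h(x_i^*)\big)\cdot e_i .$$
Expanding $\nabla h$ as we expanded $F$, the average of the right side is $\frac12e_i^\top He_i-u_i^\top He_i+o_p(\varepsilon^2)$, with $H$ evaluated at $x_i^*$. Therefore
$$T_K:=\varepsilon^{-2}\sum_iw_i(x_i^*)\,\mathbb E_{\lambda_i}\big[d(x_i,b)-d(x_i^*,b)\big]=Q_K+o_p(1),$$
where
$$Q_K=\tfrac12\varepsilon^{-2}\big(|(I-M)u|_\omega^2-|u|_\omega^2\big).$$
By Definition 2, $Q_K\ge\gamma(\omega)|u|^2/\varepsilon^2$ for some $\gamma(\omega)>0$. Outside $\Omega_0$ we have $T_K=0$, and we set $Q_K=0$.

Choose $\delta_K\to0$ such that $\Omega_K=\{|T_K-Q_K|\le\delta_K\}$ has probability tending to one. Lemma 2 holds for every sequence of optimal forecasts. It therefore holds uniformly over them, and so for their averages. This gives $\limsup\int_{\Omega_K}T_K\,dp\le0$, hence $\int_{\Omega_K}Q_K\,dp\to0$. It follows that $u=o_p(\varepsilon)$ on $\Omega_0$, and then $e=o_p(\varepsilon)$ as well.

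(ii) A union of $K$ balls of radius $cK^{-1/n}$ has volume at most $Cc^n$. By absolute continuity, $x_i^*$ falls in it with probability at most $\eta$ if $c$ is small. If $\lambda_i^K$ is a point mass, then $\bar b_i^K$ is itself a forecast. For $\eta<p(\Omega_0)$ and large $K$, this contradicts (i). **Q.E.D.**

**Proof of Theorem 2.**

(i) Let $W(\omega,y)=\int_{\min X}^yR(\omega,s)\,ds$ and $\Phi(\omega,y)=2W(\omega,y)-y^2$. Suppressing $\omega$,
$$(R(y)-z)^2-(R(y)-y)^2=\Phi(y)-\Phi(z)+2\int_y^z(R(s)-R(y))\,ds\ \ge\ \Phi(y)-\Phi(z).\tag{4}$$
Choose $q\in X^K$ to maximize the continuous function $\int\max_k\Phi(\omega,q_k)\,dp$. Let $b(\omega)$ be the first maximizing $q_k$. Then $b$ maximizes $\int\Phi(b)\,dp$ over all forecasts. Integrating (4) with $y=b(\omega)$ and $z=b'(\omega)$ shows that $b$ is optimal for $R(b)$.

(ii) The Nash action $x^*$ is now unique, continuous and nonconstant. Its law has a nondegenerate interval as support, so $D_K(x^*)>0$. Define
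$$W^*(\omega,v)=\max_{y\in X}[vy-W(\omega,y)],\qquad V(x)=\max_b\big[\langle x,b\rangle-\tfrac12\|b\|^2\big]-\int W^*(x)\,dp .$$
For $x=x_t$, the maximum over $b$ is attained at $b_t$. The function $W^*$ is convex in $v$ and satisfies $W^*(R(y))=yR(y)-W(y)$. Since $x_{t+1}=(1-\alpha)x_t+\alpha R(b_t)$,
$$V(x_{t+1})-V(x_t)\ge\alpha\int\big[W(b_t)+W^*(x_t)-b_tx_t\big]\,dp .$$
In each game, $x_t=R(z)$ for some $z\in X$. The integrand equals $\int_z^{b_t}(R(s)-R(z))\,ds$, which is at least $\frac12(R(b_t)-x_t)^2$ because $R$ is increasing and 1-Lipschitz. As $V$ is bounded,
$$\sum_t\|R(b_t)-x_t\|^2<\infty .$$
It follows that $\sum_t\|R(b_{t+1})-R(b_t)\|^2<\infty$. By strict monotonicity, $b_{t+1}-b_t\to0$ almost everywhere, and so in $L^2$.

Next,
$$(1-\ell)\|b_t-x^*\|\le\|b_t-R(b_t)\|=D_K(x_t)^{1/2}+o(1),$$
so $D_K(x_t)$ is eventually bounded away from zero. Both $D_K$ and $D_{K-1}$ are continuous on the compact set of laws on $X$. By (F3), $D_{K-1}(x_t)-D_K(x_t)$ is eventually bounded away from zero. By (F2), so are the probabilities of the classes and the distances between prototypes.

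Label the prototypes in increasing order. Since $\|b_{t+1}-b_t\|\to0$, the change in each prototype tends to zero. A game that changes label at a late date therefore changes its forecast by an amount bounded away from zero. So almost every game has an eventually constant label, and the limit classes have positive probability.

By (F1), any limit point $a$ of the $k$th prototype equals the mean of $R(\cdot,a)$ on the $k$th limit class. This equation has a unique solution because $\ell<1$. Thus $b_t\to b$ and $x_t\to R(b)$ for some forecast $b$, and optimality passes to the limit.

(iii) Take $b$ and $q$ from (i). Inequality (4) is now strict for $z\ne y$, so $b$ is the only optimal forecast for $R(b)$. Since $b\ne x^*$, its loss is positive, and it has $K$ classes of positive probability.

The compact sets $\Omega_k=\{\omega:\Phi(\omega,q_k)=\max_l\Phi(\omega,q_l)\}$ cover $\Omega$. By (4) and compactness, on each $\Omega_k$ the reply $R(\omega,q_k)$ is closer to $q_k$ than to any other prototype by a margin of at least some $2\gamma>0$. Call the label $k$ *safe* at $\omega$ if this margin is at least $\gamma$. By connectedness two of the sets $\Omega_k$ meet, so two labels are safe throughout some nonempty open set $U$.

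For a Borel set $E\subset U$, switch each game in $E$ to a different safe label. Let $b^E$ be the forecast on the new partition in which each prototype $a$ equals the mean of $R(\cdot,a)$ on its class. As $p(E)\to0$, these prototypes tend to $q$, and $R(b^E)\to R(b)$ in $L^2$. All optimal codebooks for $R(b^E)$ then tend to $q$, which is the only optimal codebook for $R(b)$.

For small $p(E)$, safety implies that each of these codebooks induces the new partition. By (F1), the optimal forecast is then $b^E$. Since $p$ is atomless, this gives a continuum of pure equilibria. **Q.E.D.**

**Proof of Theorem 3.**

We first note that *the data have no mass at a threshold of an optimal codebook*. Let $\tau$ be the midpoint of adjacent prototypes $a<a'$. The games with $x=\tau$ can be assigned to either prototype without changing the loss. By (F1), $\int_{\{b=a\}}(x-a)\,dp=0$ under both assignments. Subtracting gives $p(x=\tau)(\tau-a)=0$.

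(i) For $q\in X^K$, let $n^-(q,y)\le n^+(q,y)$ be the smallest and largest prototypes nearest to $y$. For a probability $\nu$ on $X^K$, put
$$\varphi^\pm_\nu(\omega,y)=\int R(\omega,n^\pm(q,y))\,d\nu(q).$$
Then $\varphi^+\le\varphi^-$, and $\varphi_\nu^-(\omega,y')\le\varphi_\nu^+(\omega,y)$ whenever $y<y'$. As functions of $(\nu,\omega,y)$, $\varphi^+$ is lower semicontinuous and $\varphi^-$ is upper semicontinuous. The condition
$$\varphi_\nu^+(\omega,y)\le y\le\varphi_\nu^-(\omega,y)\tag{5}$$
has a solution by Kakutani's theorem, and only one by monotonicity. Call it $\xi_\nu(\omega)$. It has a closed graph, so it is continuous in $(\nu,\omega)$.

Associate with $\nu$ the set of probabilities concentrated on the optimal codebooks for $\xi_\nu$. By the maximum theorem and the Fan–Glicksberg theorem, this correspondence has a fixed point $\nu$. Let $\lambda$ be the law under $\nu$ of the optimal forecast $n^+(q,\xi_\nu)$. Thresholds carry no mass, so by Fubini's theorem the two bounds in (5) coincide at $y=\xi_\nu(\omega)$ for almost every $\omega$. The data generated by $\lambda$ are thus $\xi_\nu$, and $\lambda$ is an equilibrium.

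Conversely, take any equilibrium and let $\nu$ be the law of its codebooks. By (F1), $x(\omega)$ solves (5) almost everywhere. So $\xi_\nu$ is a continuous version of $x$.

(ii) If $x$ were constant, its value would be a Nash equilibrium of every game. Hence the law $P$ of $x$ has a nondegenerate interval $J_x$ as support. By (F3), optimal codebooks have $K$ distinct prototypes, and their thresholds are interior to $J_x$.

Suppose that $\tau$ is a threshold for a positive mass of subjects. Then $\varphi_\nu^+(\omega,\tau)<\varphi_\nu^-(\omega,\tau)$ for all $\omega$. The closed sets $\{\varphi_\nu^+(\cdot,\tau)\ge\tau\}$ and $\{\varphi_\nu^-(\cdot,\tau)\le\tau\}$ are therefore disjoint. They contain the nonempty sets $\{x>\tau\}$ and $\{x<\tau\}$, respectively. By connectedness, the complement of their union is a nonempty open set, and $x=\tau$ on it. So $p(x=\tau)>0$, a contradiction.

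To prove interlacing, set $\tau_0=-\infty$ and $\tau_K=+\infty$. An optimal codebook is determined by $\tau_1$. Indeed, $q_1$ is the mean of $P$ below $\tau_1$. Given $q_k$ and $\tau_k$, we have $q_{k+1}=2\tau_k-q_k$. If $k+1<K$, then $\tau_{k+1}$ is the only point $t>q_{k+1}$ of $J_x$ with $\int_{(\tau_k,t]}(y-q_{k+1})\,dP=0$.

Let $\Lambda(s,t)=\min_a\int_{(s,t]}(y-a)^2dP$. For intervals $(s,t]$ and $(s',t']$ of positive mass,
$$\Lambda(s\wedge s',t\wedge t')+\Lambda(s\vee s',t\vee t')\le\Lambda(s,t)+\Lambda(s',t').\tag{6}$$
Only the nested case $s\le s'<t'\le t$ needs an argument. Let $a$ and $a'$ be the means of the outer and inner intervals. If $a\le a'$, transfer $(t',t]$ from $a$ to $a'$. Otherwise transfer $(s,s']$. In both cases the transferred points receive a weakly closer prototype, which proves (6).

Let $\tau,\tau'$ be optimal threshold vectors with $\tau_1\le\tau_1'$. Summing (6) over classes shows that $\tau\wedge\tau'$ and $\tau\vee\tau'$ have total loss at most $2D_K(x)$, so both are optimal. The former has first threshold $\tau_1$, so it equals $\tau$. Thus $\tau_k\le\tau_k'$ for all $k$.

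Now apply (6) to the pairs $(\tau_k,\tau_{k+1}]$ and $(\tau'_{k-1},\tau'_k]$ for $1\le k\le K-1$. Add the first class of $\tau$ and the last class of $\tau'$ to both sides. This shows that the threshold vectors $(\tau_k\vee\tau'_{k-1})_k$ and $(\tau_{k+1}\wedge\tau_k')_k$ are optimal. The former again has first threshold $\tau_1$, so $\tau'_{k-1}\le\tau_k$. Each threshold has an atomless law, so all these inequalities are almost surely strict.

(iii) Here $e=mu$ with $-1\le m<0$. Put $\|v\|_m^2=\int|m|v^2dp$ and $\Psi(\lambda)=\mathbb E_\lambda\|b-x^*\|^2+\|u\|_m^2$. Expanding the squares gives, for any $\lambda$ and $\lambda'$,
$$\Psi(\lambda')-\Psi(\lambda)=\mathbb E_{\lambda'}\|b-x\|^2-\mathbb E_\lambda\|b-x\|^2+\|u'-u\|_m^2,\tag{7}$$
where $x$ is generated by $\lambda$. An equilibrium $\lambda^\circ$ therefore satisfies
$$\Psi(\lambda)-\Psi(\lambda^\circ)\ge\|u-u^\circ\|_m^2\ge\|x-x^\circ\|^2\quad\text{for all }\lambda .$$
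In particular, all equilibria have the same $\bar b$ and the same $x$.

We next recover $\nu$ from $\bar b$ and $x$. We have $\bar b=\beta(x)$, where $\beta(y)=\int n^+(q,y)\,d\nu$. By (ii), $\beta$ is continuous, so it is determined on $J_x$. Its Stieltjes measure is $\int\sum_k(q_{k+1}-q_k)\delta_{\tau_k}\,d\nu$.

Let $\bar\tau$ be the supremum of $\tau_1$ over optimal codebooks. By interlacing, only first thresholds lie below $\bar\tau$, and $q_2-q_1$ is a positive function of $\tau_1$. Moreover $\nu(\tau_1=\bar\tau)=0$. So $\beta$ determines the law of $\tau_1$, and hence $\nu$ and $\lambda$.

Finally, let $\gamma_t=\Psi(\lambda_t)-\Psi(\lambda^\circ)$. By (7) and the optimality of $b_t$,
$$\|b_t-x_t\|^2-\mathbb E_{\lambda_t}\|b-x_t\|^2\le-\gamma_t .$$
A second use of (7) gives $\gamma_{t+1}\le(1-\alpha_t)\gamma_t+C\alpha_t^2$. Hence $\gamma_t\to0$. **Q.E.D.**

**Proof of Theorem 4.**

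Extend $g$ continuously to $\mathbb R$ by constants. Let $G$ be the primitive of $g$ that maps $J$ onto $[0,1]$. On $J$ we have $f=12Zg^3$. Throughout, $K$ is large.

*Step 1: a lower bound for the Nash data.* Let $b$ be a forecast with codebook $q$ and $\|b-x^*\|\le C/K$. The prototypes interior to $J$ cut it into at most $K+1$ pieces $J_k$. Put $v_k=K\int_{J_k}g$, so that $\sum_kv_k=K$. Since $g$ is positive and Lipschitz,
$$\int_{J_k}\operatorname{dist}(y,q)^2f(y)\,dy\ge\tfrac1{12}|J_k|^3\min_{J_k}f\ge ZK^{-3}v_k^3\max\{c,\,1-Cv_k/K\}.$$
It follows that $\sum_kv_k^3\le CK$. So $v_k\le CK^{1/3}$, and every point of $J$ is within $CK^{-2/3}$ of $q$.

Now use $v^3=3v-2+(v-1)^2(v+2)$. Treating $v\le2$ and $2<v\le CK^{1/3}$ separately gives
$$v^3(1-Cv/K)\ge3v-2+\tfrac12(v-1)^2(v+2)-C/K .$$
Summing over the pieces, we obtain
$$\|b-x^*\|^2\ge ZK^{-2}+K^{-3}\big(cS(q)-C\big),\qquad S(q):=\sum_k(v_k-1)^2(v_k+2).\tag{8}$$

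*Step 2: an upper bound for arbitrary data.* For every $\delta>0$ and all data $x$,
$$D_K(x)\le ZK^{-2}+(1+\delta)\|e\|^2+C_\delta K^{-3}.\tag{9}$$
To see this, use the random codebook $\{G^{-1}((\theta+k)/(K-2)):k=-1,\dots,K-2\}$, with $\theta$ uniform on $[0,1]$. Projecting it onto $X$ can only lower the loss.

If $x(\omega)\in J$, its expected squared distance to this codebook is at most
$$\frac1{12K^2g(x)^2}+CK^{-3}\le\frac1{12K^2g(x^*)^2}+e^2+CK^{-3}.$$
The first term on the right integrates over $\Omega$ to $ZK^{-2}$.

If $x(\omega)\notin J$, the squared distance is at most $(|e|+C/K)^2$. This is at most $(1+\delta)e^2$ unless $|e|\le C_\delta/K$. In that remaining case the squared distance is at most $C_\delta K^{-2}$, and $x^*$ is within $C_\delta/K$ of $\partial J$, an event of probability at most $C_\delta/K$. This proves (9).

*Step 3: preliminary bounds.* We treat equilibria and learning together. Consider a path $\lambda_{t+1}=(1-\alpha)\lambda_t+\alpha\lambda'_t$, where $0<\alpha\le1/K$ and $\lambda_t'$ is concentrated on forecasts optimal for $x_t$. An equilibrium is a constant path. We have
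$$e_{t+1}=(1-\alpha)e_t+\alpha\,\mathbb E_{\lambda_t'}[R(b)-x^*].$$
The slopes of $R$ lie in $[-C,0]$. So $R(b)-x^*=-\vartheta e_t+O(|b-x_t|)$ with $\vartheta\in[0,C]$. For large $K$ we have $C\alpha\le1-\alpha$, and hence
$$\|e_{t+1}\|\le(1-\alpha)\|e_t\|+C\alpha/K .$$
At late dates, every optimal forecast thus has $\|b-x^*\|\le C/K$.

Step 1 then gives $|b-x_t|\le|e_t|+CK^{-2/3}$ almost everywhere. So $b-x^*$ is within $CK^{-2/3}$ of the segment between $0$ and $2e_t$. It follows that $R(b)-x^*=-\vartheta e_t+O(K^{-2/3})$, again with $\vartheta\in[0,C]$. Hence
$$\|e_{t+1}\|_\infty\le(1-\alpha)\|e_t\|_\infty+C\alpha K^{-2/3}.$$
At late dates, therefore, $\|e_t\|_\infty\le CK^{-2/3}$ and every optimal forecast satisfies
$$\|b-x^*\|\le C/K,\qquad\|b-x^*\|_\infty\le CK^{-2/3}.\tag{10}$$

Let $r_b=R(b)-x^*-m(b-x^*)$ and $r=\mathbb Er_b$, so that $e=mu+r$. Smoothness gives $|r_b|\le C|m|(b-x^*)^2$. Under (10),
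$$\big\|r_b/\sqrt{|m|}\big\|\le CK^{-5/3}.$$
The share of $\lambda_t$ that violates (10) tends to zero, and it is zero in equilibrium. So at late dates the last bound also holds for $r$, and $\|u\|\le C/K$.

*Step 4: proof of (i).* With $\|v\|_m^2=\int|m|v^2dp$ as before, let
$$\Psi(\lambda)=\mathbb E\|b-x^*\|^2+\|u\|_m^2-2\langle r,u\rangle .$$
Use primes for averages under $\lambda_t'$, and drop the date. Since $\Psi$ is quadratic in $\lambda$ and $e=mu+r$,
$$\Psi(\lambda_{t+1})-\Psi(\lambda_t)=\alpha\big[D_K(x)-\mathbb E\|b-x\|^2-2\langle r'-r,u\rangle\big]+\alpha^2\big[\|u'-u\|_m^2-2\langle r'-r,u'-u\rangle\big].$$
At late dates the second term is at most $C\alpha^2K^{-2}\le C\alpha K^{-3}$. Also
$$\mathbb E\|b-x\|^2=\Psi(\lambda_t)+\|e\|^2+\|u\|_m^2,\qquad\|e\|^2\le2L\|u\|_m^2+CK^{-10/3}.$$
Apply (9) with $\delta=1/(4L)$. The first bracket is at most
$$ZK^{-2}-\Psi(\lambda_t)-\tfrac12\|u\|_m^2+CK^{-5/3}\|u\|_m+CK^{-3}\le ZK^{-2}-\Psi(\lambda_t)+CK^{-3}.$$
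Hence $\Psi(\lambda_t)\le ZK^{-2}+CK^{-3}$ at late dates. On the other hand,
$$\Psi(\lambda_t)\ge\mathbb E\|b-x^*\|^2+\tfrac12\|u\|_m^2-CK^{-10/3}.$$
Together with (8), these two inequalities give both bounds in (i). In equilibrium they also give
$$\|u\|_m^2\le CK^{-3},\qquad\mathbb E\,S(q)\le C .\tag{11}$$

*Step 5: proof of (ii).* By reflection and translation, assume that the relevant endpoint is $\min J=0$. Put $\phi(y)=\min\{y-1/K,0\}$ and $\chi_q(y)=\min\{\operatorname{dist}(y,q),|\phi(y)|\}$. Both functions are 1-Lipschitz, and $\phi$ is nondecreasing. By (F1), an optimal forecast satisfies
$$\langle\phi(x),x-b\rangle=\langle\phi(x)-\phi(b),x-b\rangle\ge\|\phi(x)-\phi(b)\|^2\ge\|\chi_q(x)\|^2 .$$
Averaging over subjects gives $\mathbb E\|\chi_q(x)\|^2\le\langle\phi(x),e-u\rangle$.

We have $\|\phi(x)\|\le\|\phi(x^*)\|+\|e\|\le CK^{-3/2}$. Where $\phi(x)\ne0$, we have $x^*\le CK^{-2/3}$, so $|m|\ge c$ and $|u|\le C(|e|+|r|)$. Thus
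$$\mathbb E\|\chi_q(x)\|^2\le CK^{-3/2}\big(\|e\|+K^{-5/3}\big).$$

By (11), at least half of the subjects have $S(q)\le C$. These subjects have boundedly many pieces with $v_k<1/2$, and so boundedly many prototypes in $[0,1/K]$. That interval then contains a subinterval of length $c/K$ with no prototype, which gives $\|\chi_q(x^*)\|\ge cK^{-3/2}$. Hence
$$\tfrac12\big(cK^{-3/2}-\|e\|\big)_+^2\le CK^{-3/2}\big(\|e\|+K^{-5/3}\big).$$
For large $K$, this keeps $K^{3/2}\|e\|$ bounded away from zero.

*Step 6: proof of (iii).* Let $z=KG(x^*)$, whose density on $[0,K]$ lies between $c/K$ and $C/K$. In this coordinate the pieces have lengths $v_k$. Let $z+\sigma_q(z)$ be the cut point nearest to $z$, and let $Y=Kg(x^*)(b-x^*)$.

Draw a game and a subject independently. The event $z>K-1$ has vanishing probability, and we discard it. Fix $s\in(0,1)$. The variables $Y$, $\sigma_q(z)$ and $\sigma_q(z+s)$ are bounded in mean square, the last two because $\sum_kv_k^3\le CK$. So the approximations below, which we prove in probability, also hold in mean.

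Fix a small $\eta>0$. The number and the total length of the pieces with $|v_k-1|>\eta$ are both at most $S(q)/\eta^2$. The two end pieces have length at most $CK^{1/3}$. By (11), with probability tending to one, every piece within distance 2 of $z$ is an interior piece whose length is within $\eta$ of one. The probability that $z$ or $z+s$ is within $2\eta$ of the midpoint of a piece is at most $C\eta$. Finally, $Ke\to0$ in probability.

Outside an event of probability $C\eta+o(1)$, the prototype nearest to $x$ therefore corresponds to the cut point nearest to $z$. Moreover, the cut point nearest to $z+s$ is the next one if $\sigma_q(z)<s-\frac12$, and the same one otherwise. Since $\eta$ is arbitrary,
$$Y-\sigma_q(z)\to0,\qquad\sigma_q(z+s)-\sigma_q(z)+s-\mathbf 1\{\sigma_q(z)<s-\tfrac12\}\to0\tag{12}$$
in probability and in mean.

By (11) and $m<0$, the average $\mathbb EY=Kg(x^*)u$ tends to zero in probability, and hence in mean. By (12), so does $\mathbb E\sigma_q(z)$. The bounds on the density of $z$ then give the same conclusion for $\mathbb E\sigma_q(z+s)$.

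Averaging the second limit in (12) over subjects shows that the share with $\sigma_q(z)<s-\frac12$ tends to $s$ in probability. This holds for every $s\in(0,1)$, so the first limit in (12) transfers it to $Y$. **Q.E.D.**

**Proof of Corollary 1.**

Each game has a unique Nash equilibrium. If $m<0$ somewhere, then $\{m<0\}$ is a damped set of positive probability, and Theorem 1 applies.

If $m>0$ everywhere, choose $\eta>0$ such that $R_y>0$ whenever $|y-x^*(\omega)|\le\eta$. Modify $R(\omega,\cdot)$ by extending it continuously by constants outside this range. The modified replies have slopes in $[0,\ell]$ for some $\ell<1$, so their potential satisfies
$$(1-\ell)(y-x^*)^2\le\Phi(x^*)-\Phi(y)\le(y-x^*)^2 .$$
The pure equilibrium $b$ constructed in Theorem 2(i), with codebook $q$, therefore satisfies
$$(1-\ell)\|b-x^*\|^2\le D_K(x^*),\qquad(1-\ell)(b-x^*)^2\le\operatorname{dist}(x^*,q)^2 .$$
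The first inequality, with compactness and full support, gives $\sup_\omega\operatorname{dist}(x^*(\omega),q)\to0$. By the second, $|b-x^*|\le\eta$ for large $K$. Then $b$ is also an equilibrium for the original replies. **Q.E.D.**

**Proof of Proposition 1.**

The right side of the equation for $T$ is continuous and runs from $0$ to $\infty$, so a solution exists. That equation says that $\pi$ integrates to one. Also $\pi>0$, because $(1+\rho)(1-T^2)^{3/2}/\kappa=2(1+T)>1$.

The proposed $x$ is odd and strictly increasing, so optimal forecasts use a cutoff. Put $U(t)=\int_t^1x(\theta)\,d\theta$. The cutoff $t$ yields the prototypes $-U(t)/(1+t)$ and $U(t)/(1-t)$, and the loss
$$\|x\|^2-\frac{U(t)^2}{1-t^2}.$$
The definition of $\kappa$ gives $U(T)=\kappa\sqrt{1-T^2}$. So $U(t)=\kappa\sqrt{1-t^2}$ on $[-T,T]$, and all these cutoffs have loss $\|x\|^2-\kappa^2$.

On $[T,1)$, the function $U(t)/(1-t)$ is affine and is tangent at $T$ to the convex function $\kappa\sqrt{(1+t)/(1-t)}$. So cutoffs above $T$ do no better, and by symmetry neither do cutoffs below $-T$.

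It remains to check that these forecasts generate $x$. The average belief is continuous, odd, and constant on each side of $[-T,T]$. Inside that interval, its derivative is the density of cutoffs times the distance between the two prototypes:
$$\bar b'(\theta)=\frac{2\kappa\,\pi(\theta)}{\sqrt{1-\theta^2}}=\frac{1+\rho-x'(\theta)}\rho .$$
Hence $x=(1+\rho)\theta-\rho\bar b$. Prototypes are means of $x$, so this identity bounds them by $(1+\rho)/(1-\rho)$, and they lie in $X$. Uniqueness follows from Theorem 3. **Q.E.D.**
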